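\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
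\newcommand{\defi}[1]{\textbf{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\title{Platonic surfaces that are not determined \\ by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit infinitely many Platonic Riemann surfaces, beginning in genus $33$, each of which is Laplace isospectral to a surface with half as many automorphisms. The same construction shows that the converse to Vign\'eras's theorem proved by Katz and McReynolds fails, in dimensions $2$ and $3$, if its dyadic hypothesis is removed.
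\end{abstract}

\maketitle

\subsection*{Introduction}

In 1972, McKean \cite{McKean} proved that only finitely many closed hyperbolic surfaces can share a given Laplace spectrum. A surface is called \defi{spectrally rigid} if every closed hyperbolic surface with the same spectrum is isometric to it. Wolpert \cite{Wolpert} showed that a generic surface is spectrally rigid, and soon afterwards Vign\'eras \cite{Vigneras} found surfaces that are not, using maximal orders in a quaternion algebra that are conjugate at every prime but not globally. Sunada \cite{Sunada} then gave a second source of examples, based on almost conjugate subgroups of a finite group.

Deciding whether a \emph{particular} surface is spectrally rigid has proved much harder. The natural candidates are the most symmetric ones. A surface $X$ is \defi{quasiplatonic} if it is uniformized by a torsion-free normal subgroup of finite index in a triangle group, or equivalently if $X/\Aut(X)$ is a triangle orbifold; here $\Aut(X)$ is the group of conformal automorphisms. It is \defi{Platonic of type $\{p,q\}$} if the triangle group can be taken to have signature $(2,p,q)$, so that $X$ carries a regular map \cite{JW}. The Platonic surfaces of type $\{3,7\}$ are the Hurwitz surfaces. Symmetry obstructs Sunada's method in its most direct form, because a normal subgroup is almost conjugate to no subgroup but itself.

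Reid \cite[Question 7.4]{Reid} asked whether every Hurwitz surface is spectrally rigid. Katz and McReynolds \cite{KM} recently proved this for the principal congruence Hurwitz surfaces, among them Klein's quartic. They deduce it from a converse to the theorem of Vign\'eras, which holds for principal congruence surfaces whose level is prime to the discriminant and satisfies a condition at the primes above $2$. This raises two questions. Is every Platonic surface spectrally rigid? Can the condition at $2$ be removed?

In this article we answer both questions in the negative. We do not settle Reid's question for the type $\{3,7\}$ itself.

\subsection*{Platonic surfaces}

Our main result is the following; it is proved in Section 5.

\begin{thma}
For every $m\ge 2$ there are isospectral closed hyperbolic surfaces $X_m$ and $Y_m$ such that $X_m$ is Platonic of type $\{4,12\}$ and $Y_m$ is not quasiplatonic. Their genus is $g=33$ for $m=2$ and $g=2^{3m-2}+1$ for $m\ge3$, and
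\[ \#\Aut(X_m)=12(g-1),\qquad \#\Aut(Y_m)=6(g-1). \]
\end{thma}

In particular, the spectrum does not detect whether a surface is Platonic or quasiplatonic. To our knowledge, these are the first Platonic surfaces shown not to be spectrally rigid.

\subsection*{Congruence covers}

Let $F$ be a number field. We consider quaternion division algebras $B$ over $F$ that are split at exactly one archimedean place. If that place is real, then the units of a maximal order $\calO\subset B$ give rise to closed hyperbolic $2$-orbifolds, and if it is complex they give $3$-orbifolds. Write $X_\calO(\fa)$ for the quotient by the principal congruence subgroup of level $\fa$. For a prime $\fp\mid 2$, let $e(\fp)=\ord_\fp(2)$.

Suppose that $X_\calO(\fa)$ is a manifold, that no prime dividing $\fa$ is ramified in $B$, and that
\begin{equation}\tag{$*$}\label{dyadic}
e(\fp)=1\quad\text{or}\quad \ord_\fp(\fa)\le e(\fp)\qquad\text{for every prime $\fp$ dividing both $2$ and $\fa$.}
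\end{equation}
In dimension $2$, the theorem of Katz and McReynolds \cite{KM} states that every closed orientable manifold isospectral to $X_\calO(\fa)$ is isometric to $X_{\calO'}(\fa)$ for some maximal order $\calO'$. In dimension $3$ they prove the same for manifolds that also have the same complex lengths. We show that the bound in \eqref{dyadic} cannot be raised even by one.

Our examples are \defi{representation equivalent} (see Section 2). They are therefore isospectral on forms of every degree \cite{DG} and have the same complex length spectrum \cite{GM}.

\begin{thmb}
Suppose that $B$ is ramified at some finite prime. Let $\fp$ be a prime of norm $2$, unramified in $B$, with $e=e(\fp)\ge2$. Then $X_\calO(\fp^{e+1})$ is representation equivalent to a closed orientable hyperbolic manifold that is not isometric to $X_{\calO'}(\fp^{e+1})$ for any maximal order $\calO'$ of $B$.
\end{thmb}

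The surface $X_2$ of Theorem A is of this form, for an algebra with a single conjugacy class of maximal orders. If we allow normal subgroups that are not principal, then the residue field no longer matters and there are examples at arbitrarily deep levels. Let $X_\calO(1)$ be the orbifold attached to the units of norm $1$ in $\calO$.

\begin{thmc}
Suppose that $B$ is ramified at some finite prime. Let $S$ be a nonempty set of primes $\fp\mid2$, unramified in $B$, with $e(\fp)\ge2$. Then there are families of $2^{\#S}$ representation equivalent manifolds, of arbitrarily large volume, all of which are normal covers of $X_\calO(1)$. In dimension $2$ the members of a family are pairwise nonisometric. In dimension $3$ they fall into at least $\#S+1$ isometry classes.
\end{thmc}

\subsection*{Summary}

Vign\'eras compares two groups that are conjugate at every prime. We only require that, at one prime, the two groups can be cut into finitely many pieces that are conjugate piece by piece. The trace formula cannot tell the difference. The argument for this is the one that rules out selectivity when $B$ has a finite ramified prime; it goes back to Vign\'eras \cite{Vigneras} and to Labesse and Langlands \cite{LL}, and versions of it appear in work of Chinburg and Friedman \cite{CF}, Rajan \cite{Rajan}, and Linowitz and Voight \cite[\S2]{LV}.

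The new ingredient is an explicit dissection of this kind between two nonconjugate normal subgroups of $\SL_2(\fo)$, where $\fo$ is a ramified extension of $\Z_2$. The closest earlier observation is due to Katz and McReynolds \cite[\S3]{KM}. They note that the level $2$ subgroup of $\SL_2(\Z_2)$ has all its traces congruent to $\pm2$ modulo $\fp^{2e+2}$, although it is not conjugate into $\pm1$ times the subgroup of level $\fp^{e+1}$. That group has infinite index in $\SL_2(\fo)$, so it does not define a cover. Our subgroup $H$ in Theorem B is an open enlargement of it, up to conjugacy.

In Section 1 we fix notation. In Section 2 we give criteria for isospectrality and for nonisometry. Section 3 contains the dissection. We prove Theorems B and C in Section 4 and Theorem A in Section 5.

\section{Congruence groups}

We use the books of Vign\'eras \cite{VignerasBook} and of Maclachlan and Reid \cite{MR} as references for quaternion algebras.

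Let $F$ be a number field with ring of integers $\Z_F$ and adele ring $\A$. Let $B$ be a quaternion division algebra over $F$ that is split at exactly one archimedean place, and use that place to regard $F$ as a subfield of $\R$ or $\C$. Accordingly, let $G=\SL_2(\R)$ or $\SL_2(\C)$, and let $\calH$ be the hyperbolic plane or hyperbolic $3$-space. A superscript $1$ denotes elements of reduced norm $1$. Thus
\[ B^1_\A=G\times G_c\times\widehat B^1, \]
where $G_c$ is compact and $\widehat B^1$ is the group of finite adelic points.

For a compact open subgroup $\widehat K\le\widehat B^1$, put
\[ \Gamma(\widehat K)=B^1\cap\widehat K,\qquad X(\widehat K)=\Gamma(\widehat K)\bs\calH. \]
Then $\Gamma(\widehat K)$ is a cocompact lattice in $G$. The strong approximation theorem \cite[Th\'eor\`eme III.4.3]{VignerasBook} says that $B^1$ is dense in $\widehat B^1$. Hence $\Gamma(\widehat K)$ is dense in $\widehat K$, and
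\begin{equation}\label{strong}
\Gamma(\widehat K)\bs G=B^1\bs B^1_\A/(G_c\times\widehat K).
\end{equation}

Fix a maximal order $\calO$, and identify $\calO_v$ with $\M_2(\Z_{F,v})$ at each finite prime $v$ that is unramified in $B$. At a ramified prime $\fr$ we have $\calO^1_\fr=B^1_\fr$. The manifold or orbifold $X_\calO(\fa)$ is $X(\widehat K)$, where $\widehat K$ consists of the elements of $\prod_v\calO_v^1$ congruent to $1$ modulo $\fa$.

\begin{lem}\label{torsion}
Let $\fp\mid2$ be unramified in $B$. If every element of $\widehat K$ is congruent to $1$ modulo $2\calO_\fp$ at $\fp$, then $X(\widehat K)$ is a manifold.
\end{lem}

\begin{proof}
Let $\zeta$ be an eigenvalue of an element of finite order in $\Gamma(\widehat K)$. Then $(\zeta-1)/2$ is integral at the primes above $\fp$. If the order of $\zeta$ is not a power of $2$, then $\zeta-1$ is a unit at these primes. If the order is $2^s$ with $s\ge2$, then the valuation of $\zeta-1$ is $2^{1-s}$ times that of $2$. So $\zeta=\pm1$, and the element is $\pm1$.
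\end{proof}

\section{Isospectrality and isometry}

\subsection*{Dissections}

We say that $X(\widehat K)$ and $X(\widehat K')$ are \defi{representation equivalent} if the unitary representations $L^2(\Gamma(\widehat K)\bs G)$ and $L^2(\Gamma(\widehat K')\bs G)$ of $G$ are isomorphic. Taking the parts on which $-1$ acts trivially gives the same statement for the images of the two lattices in $G/\{\pm1\}$. Taking the vectors fixed by a maximal compact subgroup shows that the two quotients of $\calH$ are Laplace isospectral.

\begin{defn}
Let $k$ be a nonarchimedean local field. Two compact open subsets of $\SL_2(k)$ are \defi{equidecomposable} if they have finite partitions into compact open sets $E_1,\dots,E_n$ and $E_1',\dots,E_n'$ such that $E_i'=h_iE_ih_i^{-1}$ for some $h_i\in\GL_2(k)$.
\end{defn}

\begin{prop}\label{criterion}
Let $\fr$ be a finite prime ramified in $B$, and let $\fp$ be a finite prime unramified in $B$. Let $U$ be a compact open subgroup of the part of $\widehat B^1$ away from $\fp$ and $\fr$. If $K,K'\le\SL_2(F_\fp)$ are equidecomposable compact open subgroups, then $X(K\times B_\fr^1\times U)$ and $X(K'\times B_\fr^1\times U)$ are representation equivalent.
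\end{prop}

\begin{proof}
Fix $\varphi\in C_c^\infty(G)$. For a locally constant, compactly supported function $f$ on $\SL_2(F_\fp)$, let $\Phi_f$ be the product of $\varphi$, $f$, and the characteristic function of $G_c\times B^1_\fr\times U$. Let $I(f)$ be the trace of $\Phi_f$ on $L^2(B^1\bs B^1_\A)$; it is linear in $f$. By \eqref{strong}, for a suitable normalization of measures, $I(1_K)/\vol(K)$ is the trace of $\varphi$ on $L^2(\Gamma(K\times B^1_\fr\times U)\bs G)$.

For $z\in B_\A^\times$ and a function $\Phi$ on $B^1_\A$, write $\Phi^z(x)=\Phi(z^{-1}xz)$. Then $\Phi^{z'z}=(\Phi^z)^{z'}$. Conjugation by $z$ preserves Haar measure, so $\vol(K)=\vol(K')$. We claim that
\begin{equation}\label{invariance}
I(f^h)=I(f)\qquad\text{for all $h\in\GL_2(F_\fp)$}.
\end{equation}
Granting this, $I(1_K)=I(1_{K'})$ for every $\varphi$. The two representations of $G$ decompose discretely with finite multiplicities and have the same character, so they are isomorphic.

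To prove \eqref{invariance}, put $\Phi=\Phi_f$ and expand $I(f)$ over the conjugacy classes of $B^1$. The terms for $\pm1$ are unchanged when $\Phi$ is replaced by $\Phi^h$. We group the remaining classes by their reduced trace $t$. Fix a value of $t$ that occurs, and let $L=F[T]/(T^2-tT+1)$, a quadratic field that embeds in $B$. For each noncentral $\gamma\in B^1$ of trace $t$, identify $L$ with $F[\gamma]$ by $T\mapsto\gamma$, and so identify the centralizer of $\gamma$ in $B^1_\A$ with $L^1_\A$. Fix one Haar measure on $L^1_\A$. The contribution of $t$ to $I(f)$ is
\begin{equation}\label{contribution}
\vol(L^1\bs L^1_\A)\sum_{\gamma}O_\gamma(\Phi),\qquad O_\gamma(\Phi)=\int_{L^1_\A\bs B^1_\A}\Phi(x^{-1}\gamma x)\,dx,
\end{equation}
where $\gamma$ runs over the $B^1$-conjugacy classes of trace $t$. Only finitely many terms are nonzero. For any test function $\Psi$, a change of variables gives
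\[ O_\gamma(\Psi^z)=O_\gamma(\Psi)\ \ \text{for $z\in B^1_\A$ or $z\in F[\gamma]^\times_\A$},\qquad O_\gamma(\Psi^\beta)=O_{\beta^{-1}\gamma\beta}(\Psi)\ \ \text{for $\beta\in B^\times$}. \]
Moreover $\Phi^\rho=\Phi$ for $\rho\in B_\fr^\times$.

Since $L$ embeds in $B$, the prime $\fr$ does not split in $L$. By class field theory, $F_\fr^\times$ therefore surjects onto the group $\A^\times/F^\times\Nm(L_\A^\times)$ of order $2$. So we may write
\[ \nrd(h)=\Nm(l)\,\alpha\,c\qquad\text{with $l\in L_\A^\times$, $\alpha\in F^\times$, $c\in F_\fr^\times$}. \]
At a real place ramified in $B$ the field $L$ is complex, so $\alpha$ is positive there. By the Hasse--Schilling norm theorem, $\alpha=\nrd(\beta)$ for some $\beta\in B^\times$. Choose also $\rho\in B_\fr^\times$ with $\nrd(\rho)=c$. These choices depend only on $t$ and $h$.

For each $\gamma$ of trace $t$, view $l$ as an element of $F[\gamma]_\A^\times$. Then $h=l\,y\,\beta\,\rho$ with $y\in B^1_\A$, and hence
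\[ O_\gamma(\Phi^h)=O_\gamma(\Phi^\beta)=O_{\beta^{-1}\gamma\beta}(\Phi). \]
Conjugation by $\beta$ permutes the $B^1$-conjugacy classes of trace $t$. Thus \eqref{contribution} is the same for $\Phi$ and $\Phi^h$, which proves \eqref{invariance}.
\end{proof}

\subsection*{Isometries}

Suppose that $\widehat K=\prod_vK_v$ with $K_v\le\calO_v^1$. Let $\fc(\widehat K)$ be the ideal of $\Z_F$ generated by
\[ \trd(\gamma\delta\gamma^{-1}\delta^{-1})-2,\qquad\gamma,\delta\in\Gamma(\widehat K). \]
It is nonzero because the lattice is nonelementary. By density, its completion at $v$ is generated by the same expressions with $\gamma,\delta\in K_v$.

\begin{lem}\label{isometry}
Suppose that $X(\widehat K)$ and $X(\widehat K')$ are isometric manifolds. Then $\fc(\widehat K)$ and $\fc(\widehat K')$ have the same absolute norm. In dimension $2$ they are equal. The two groups may be taken inside different maximal orders.
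\end{lem}

\begin{proof}
An isometry conjugates one lattice to the other up to sign, after applying complex conjugation if necessary in dimension $3$. Commutators are insensitive to signs. So the two sets of generators are equal or, in dimension $3$, possibly complex conjugate. In the second case they generate Galois conjugate ideals in the normal closure of $F$, and these have the same norm.
\end{proof}

\section{Two normal subgroups over a dyadic ring}

\subsection*{The subgroups}

Let $k$ be a finite extension of $\Q_2$ with ring of integers $\fo$, maximal ideal $\fp=\pi\fo$, and residue field of order $q$. We assume throughout this section that $e=\ord_\fp(2)\ge2$.

The ring $R=\fo/\fp^2$ then has characteristic $2$. Its squares form a subfield $\F$ that maps isomorphically onto $\fo/\fp$. If $\eps$ is the image of $\pi$, then $R=\F\oplus\eps\F$.

Fix $m\ge2$, and let $A=\{g\in\SL_2(\fo):g\equiv1\bmod\fp^m\}$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in A$ we have
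\begin{equation}\label{diagonal}
a-d=\frac{a^2-1-bc}{a}\in2\fp^m+\fp^{2m}\subseteq\fp^{m+2}.
\end{equation}
Define
\[ \kappa:A\to R^2,\qquad\kappa(g)=(b/\pi^m,\ c/\pi^m)\bmod\fp^2. \]
This is a homomorphism because $2m\ge m+2$, and unipotent matrices show that it is surjective. The two groups we compare are
\begin{equation}\label{groups}
N=\kappa^{-1}(\eps\F^2)\qquad\text{and}\qquad H=\kappa^{-1}(\F^2).
\end{equation}
Each has index $q^2$ in $A$.

\begin{lem}\label{action}
Let $h=\left(\begin{smallmatrix}r&s\\t&w\end{smallmatrix}\right)\in\GL_2(\fo)$ and $g\in A$, with $\kappa(g)=(x,y)$. Then
\[ \kappa(hgh^{-1})=\det(h)^{-1}\,(r^2x+s^2y,\ t^2x+w^2y). \]
Consequently:
\begin{enumerate}
\item[\textup{(a)}] $N$ is normal in $\GL_2(\fo)$;
\item[\textup{(b)}] $h$ normalizes $H$ if and only if the image of $\det(h)$ in $R$ lies in $\F$; in particular, $H$ is normal in $\SL_2(\fo)$;
\item[\textup{(c)}] $\SL_2(\fo)$ acts transitively on the nonzero vectors of $\F^2$, and on those of $\eps\F^2$.
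\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{diagonal}, $g$ is congruent modulo $\fp^{m+2}$ to a scalar plus $\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$. Conjugating the latter matrix by $h$ gives off-diagonal entries $(r^2b-s^2c)/\det(h)$ and $(w^2c-t^2b)/\det(h)$, and signs are irrelevant in $R$. This proves the formula. The matrix $\left(\begin{smallmatrix}r^2&s^2\\t^2&w^2\end{smallmatrix}\right)$ lies in $\GL_2(\F)$, which gives (a) and (b). As $h$ runs over $\SL_2(\fo)$, this matrix runs over all of $\SL_2(\F)$, which gives (c).
\end{proof}

\subsection*{The dissection}

\begin{prop}\label{dissection}
The groups $N$ and $H$ are equidecomposable.
\end{prop}

\begin{proof}
Each group is the disjoint union of $\ker\kappa$ and $q^2-1$ further fibers of $\kappa$. By Lemma \ref{action}(c), these fibers are all conjugate to $\kappa^{-1}(\eps,0)$ in the case of $N$, and to $\kappa^{-1}(1,0)$ in the case of $H$. It suffices to cut each of these two fibers into $q$ conjugates of a single set.

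For subsets $P,Q\subseteq k$, write
\[ E(P,Q)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(k):a,d\in1+\fp^m,\ b\in P,\ c\in Q\right\}, \]
and put
\[ E_0=E(\pi^m+\fp^{m+2},\ \fp^{m+3}). \]
Let $x$ run over a set of representatives for $\fo/\fp$.

First, $\kappa^{-1}(\eps,0)=E(\pi^{m+1}+\fp^{m+2},\fp^{m+2})$. Conjugation by $\diag(1,\pi)$ divides $b$ by $\pi$ and multiplies $c$ by $\pi$. It therefore carries this fiber onto
\[ E(\pi^m+\fp^{m+1},\ \fp^{m+3})=\bigsqcup_xE\bigl((1+\pi x)\pi^m+\fp^{m+2},\ \fp^{m+3}\bigr). \]
The piece indexed by $x$ is the conjugate of $E_0$ by $\diag(1+\pi x,1)$.

Second, $\kappa^{-1}(1,0)=E(\pi^m+\fp^{m+2},\fp^{m+2})$. For $y=\pi x$ we have
\[ \begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}1&0\\-y&1\end{pmatrix}=\begin{pmatrix}a-yb&b\\c+y(a-d)-y^2b&d+yb\end{pmatrix}. \]
On this fiber, $y(a-d)\in\fp^{m+3}$ by \eqref{diagonal}, and $y^2b\equiv x^2\pi^{m+2}\pmod{\fp^{m+3}}$. So this conjugation maps the fiber onto itself and shifts the class of $c$ modulo $\fp^{m+3}$ by $-x^2\pi^{m+2}$. In particular it maps $E_0$ onto
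\[ E(\pi^m+\fp^{m+2},\ -x^2\pi^{m+2}+\fp^{m+3}). \]
Squaring is a bijection of $\fo/\fp$, so these $q$ sets partition $\kappa^{-1}(1,0)$.
\end{proof}

The two groups are nevertheless distinguished by their commutators.

\begin{lem}\label{commutators}
We have $\tr(ghg^{-1}h^{-1})-2\in\fp^{4m+4}$ for all $g,h\in N$. There are $g,h\in H$ with $\tr(ghg^{-1}h^{-1})-2=\pi^{4m}$.
\end{lem}

\begin{proof}
For $g,h\in\SL_2(k)$ we have $\tr(ghg^{-1}h^{-1})-2=-\det(gh-hg)$. By \eqref{diagonal}, elements of $N$ are scalar modulo $\fp^{m+1}$, so $gh-hg\in\fp^{2m+2}\M_2(\fo)$ for $g,h\in N$. For $H$, take $g=\left(\begin{smallmatrix}1&\pi^m\\0&1\end{smallmatrix}\right)$ and $h=\left(\begin{smallmatrix}1&0\\\pi^m&1\end{smallmatrix}\right)$.
\end{proof}

\begin{lem}\label{principal}
If $q=2$ and $m=e$, then $N=\{g\in\SL_2(\fo):g\equiv\pm1\bmod\fp^{e+1}\}$.
\end{lem}

\begin{proof}
The group $N$ consists of the elements of $A$ that are scalar modulo $\fp^{e+1}$. The group $(1+\fp^e)/(1+\fp^{e+1})$ has order $2$ and is generated by $-1$.
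\end{proof}

\section{Isospectral but not isometric normal covers}

We return to the notation of Section 1 and assume that $B$ is ramified at a finite prime.

\begin{proof}[Proof of Theorem C]
Let $m\ge\max_{\fp\in S}e(\fp)$. For $\fp\in S$, let $N_\fp$ and $H_\fp$ be the subgroups \eqref{groups} of $\calO^1_\fp$. For each subset $J\subseteq S$, put
\[ \widehat K_J=\prod_{\fp\in J}H_\fp\times\prod_{\fp\in S\setminus J}N_\fp\times\prod_{v\notin S}\calO_v^1. \]
By Lemma \ref{torsion}, $X(\widehat K_J)$ is a manifold, and by Lemma \ref{action} it is a normal cover of $X_\calO(1)$. Its volume tends to infinity with $m$. Changing one prime at a time, Propositions \ref{criterion} and \ref{dissection} show that the $2^{\#S}$ manifolds $X(\widehat K_J)$ are representation equivalent.

The ideals $\fc(\widehat K_J)$ agree away from $S$. By Lemma \ref{commutators}, for $\fp\in S$ we have
\[ \ord_\fp\fc(\widehat K_J)\le4m\ \ \text{if $\fp\in J$},\qquad\ord_\fp\fc(\widehat K_J)\ge4m+4\ \ \text{if $\fp\notin J$}. \]
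So these ideals are distinct. Adding a prime to $J$ changes the ideal only at that prime, so the norms strictly decrease along any strictly increasing chain of subsets. Lemma \ref{isometry} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $S=\{\fp\}$ and $m=e$ in the preceding proof. The element $-1$ lies in $\calO_v^1$ for every $v$, so by Lemma \ref{principal} the group $\Gamma(\widehat K_\emptyset)$ is generated by $-1$ and the principal congruence subgroup of level $\fp^{e+1}$. Thus $X(\widehat K_\emptyset)=X_\calO(\fp^{e+1})$, and this manifold is representation equivalent to $X(\widehat K_S)$.

Any maximal order $\calO'$ is conjugate to $\calO$ at every prime. Hence the ideal attached to $X_{\calO'}(\fp^{e+1})$ is again $\fc(\widehat K_\emptyset)$, whose norm exceeds that of $\fc(\widehat K_S)$. By Lemma \ref{isometry}, $X(\widehat K_S)$ is not isometric to $X_{\calO'}(\fp^{e+1})$.
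\end{proof}

\begin{exm}
Let $F=\Q(i)$, let $B$ be ramified exactly at $(2+i)$ and $(2-i)$, and let $\fp=(1+i)$, so that $e=2$. All maximal orders of $B$ are conjugate, since $F$ has class number $1$ and no real places. By \cite{KM}, the closed hyperbolic $3$-manifold $X_\calO(\fp^2)$ is determined by its complex length spectrum. By Theorem B, its cover $X_\calO(\fp^3)$ is not.
\end{exm}

\section{Isospectral but not isometric Platonic surfaces}

\subsection*{The triangle group}

Let $F=\Q(\sqrt3)$. This field has class number $1$, and its fundamental unit $u=2+\sqrt3$ is totally positive. Let $B$ be the algebra with generators $i,j$ satisfying
\[ i^2=-1,\qquad j^2=\sqrt3,\qquad ji=-ij. \]
It is split at the real place where $\sqrt3>0$ and ramified at the other. Among the odd primes it is ramified exactly at $\fr=(\sqrt3)$. The number of ramified places is even, so $B$ is split at the unique prime $\fp=(1+\sqrt3)$ above $2$. Here $q=2$ and $e=2$, and we take $\pi=1+\sqrt3$.

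Let $\calO$ be a maximal order containing the primitive twelfth root of unity $\zeta=(\sqrt3+i)/2$. Let $\calO^\times_+$ be its group of units of totally positive norm, and put
\[ \Delta^1=\calO^1/\{\pm1\},\qquad\Delta=\calO_+^\times/\Z_F^\times, \]
viewed as subgroups of $\PSL_2(\R)$. The totally positive units of $\Z_F$ modulo squares are represented by $1$ and $u$, and $\nrd(1+\zeta)=u$. So $\Delta^1$ has index $2$ in $\Delta$, and $1+\zeta$ represents the nontrivial coset.

The next lemma is part of Takeuchi's classification \cite{Takeuchi}; we include the short verification.

\begin{lem}\label{signature}
The group $\Delta$ is a triangle group of signature $(2,4,12)$. The group $\Delta^1$ has genus $0$, periods $(2,2,2,6)$, and coarea $2\pi/3$.
\end{lem}

\begin{proof}
In this proof, and in statements about areas, $\pi$ has its usual meaning. By the volume formula \cite[Corollaire IV.1.8]{VignerasBook} and the value $\zeta_F(-1)=1/6$, the coarea of $\Delta^1$ is
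\[ 2\pi\,\zeta_F(-1)\,(\Nm\fr-1)=2\pi/3. \]
So the genus $g$ and the periods $n_s$ of $\Delta$ satisfy $2g-2+\sum_s(1-1/n_s)=1/6$.

Since $(1+\zeta)^2=u\zeta$, the element $1+\zeta$ has order $12$ in $\Delta$, and some period equals $12n$ with $n\ge1$. If $g\ge1$, or if there are at least four periods, then the left side is at least $5/12$. Thus $\Delta$ is a triangle group $(a,b,12n)$ with $1/a+1/b=5/6-1/(12n)$. The only value of $1/a+1/b$ in $[3/4,5/6)$ is $3/4$, so the signature is $(2,4,12)$.

The subgroups of index $2$ in $\Delta$ have periods $(2,12,12)$, $(4,4,6)$, and $(2,2,2,6)$. An element of order $4$ in $\Delta^1$ would have trace $\pm\sqrt2\notin F$, so $\Delta^1$ is the last of these.
\end{proof}

\begin{lem}\label{overgroup}
Every Fuchsian group containing $\Delta^1$ is equal to $\Delta^1$ or $\Delta$.
\end{lem}

\begin{proof}
Let $\Lambda$ be such a group. It contains $\Delta^1$ with finite index, so it lies in the commensurator of $\Delta^1$, which is contained in $B^\times/F^\times$ \cite[\S8.4]{MR}. For each finite prime $v\ne\fr$, the image of $\Lambda$ in $\PGL_2(F_v)$ is bounded and so fixes a point of the Bruhat--Tits tree. By strong approximation this point is fixed by $\calO_v^1$, so it is the vertex corresponding to $\calO_v$.

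Hence any $\lambda\in B^\times$ representing an element of $\Lambda$ lies in $F_v^\times\calO_v^\times$ for all $v\ne\fr$. As $F$ has class number $1$, we may scale $\lambda$ so that it lies in $\calO$ and $\nrd(\lambda)$ is a unit or a unit times $\sqrt3$. Now $\nrd(\lambda)$ is totally positive, because $\lambda$ preserves orientation and $B$ is ramified at the second real place. Units of $F$ have norm $1$, whereas $\sqrt3$ has norm $-3$. So $\nrd(\lambda)$ is a unit and $\lambda\in\calO_+^\times$.
\end{proof}

\subsection*{The surfaces}

For $m\ge2$, let $N,H\le\calO_\fp^1$ be the groups \eqref{groups}. Let $\Gamma_m$ and $\Gamma_m'$ be the images in $\Delta^1$ of $\calO^1\cap N$ and $\calO^1\cap H$, and put
\[ X_m=\Gamma_m\bs\calH,\qquad Y_m=\Gamma_m'\bs\calH. \]

\begin{proof}[Proof of Theorem A]
The surfaces $X_m$ and $Y_m$ are the two members of the family constructed in Section 4 for $S=\{\fp\}$. They are therefore isospectral closed hyperbolic surfaces.

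Both $N$ and $H$ have index $4\cdot3\cdot2^{3m-2}=3\cdot2^{3m}$ in $\SL_2(\fo)$. They contain $-1$ if $m=2$ and do not if $m\ge3$. By strong approximation, the common index of $\Gamma_m$ and $\Gamma'_m$ in $\Delta^1$ is $192$ for $m=2$ and $3\cdot2^{3m-1}$ for $m\ge3$. Comparing areas with Lemma \ref{signature} shows that this index equals $6(g-1)$. This gives the stated genus.

By Lemma \ref{action}, both groups are normal in $\Delta^1$. Their normalizers in $\PSL_2(\R)$ are Fuchsian groups, so by Lemma \ref{overgroup} each normalizer is $\Delta^1$ or $\Delta$.

By Lemma \ref{action}(a), $\Gamma_m$ is normal in $\Delta$. Thus $X_m$ is Platonic of type $\{4,12\}$, and $\Aut(X_m)=\Delta/\Gamma_m$ has order $12(g-1)$.

Suppose that $1+\zeta$ normalized $\Gamma_m'$. By density it would normalize $\{\pm1\}H$, and hence also $H=\{\pm1\}H\cap A$. But its determinant is $u=1+(1+\sqrt3)$, whose image $1+\eps$ in $R$ does not lie in $\F$. This contradicts Lemma \ref{action}(b). So the normalizer of $\Gamma_m'$ is $\Delta^1$, and $\Aut(Y_m)=\Delta^1/\Gamma_m'$ has order $6(g-1)$. The orbifold $Y_m/\Aut(Y_m)$ has four cone points by Lemma \ref{signature}, so $Y_m$ is not quasiplatonic.
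\end{proof}

\begin{exm}
For $m=2$, Lemma \ref{principal} gives $X_2=X_\calO(\fp^3)$. This surface has genus $33$ and $384$ automorphisms, while $Y_2$ has $192$. Both are unramified $(\Z/2\Z)^2$-covers of the Platonic surface $X_\calO(\fp^2)$ of genus $9$. The algebra $B$ has type number $1$, since $F$ has class number $1$ and $-1$ is negative at the ramified real place. So $X_\calO(\fp^2)$ is spectrally rigid by \cite{KM}, and rigidity is lost at the very next level.
\end{exm}

\begin{rmk}
The dissection needs a prime above $2$ that is ramified over $\Q$ and unramified in $B$. The prime $2$ is unramified in $\Q(\cos(2\pi/7))$, so the construction gives no information about Hurwitz surfaces. We also do not determine the full set of surfaces isospectral to $X_m$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CF} T.~Chinburg and E.~Friedman, \emph{An embedding theorem for quaternion algebras}, J. London Math. Soc. (2) \textbf{60} (1999), 33--44.

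\bibitem{DG} D.~DeTurck and C.~Gordon, \emph{Isospectral deformations II: trace formulas, metrics, and potentials}, Comm. Pure Appl. Math. \textbf{42} (1989), 1067--1095.

\bibitem{GM} C.~Gordon and Y.~Mao, \emph{Comparisons of Laplace spectra, length spectra and geodesic flows of some Riemannian manifolds}, Math. Res. Lett. \textbf{1} (1994), 677--688.

\bibitem{JW} G.~A.~Jones and J.~Wolfart, \emph{Dessins d'enfants on Riemann surfaces}, Springer Monographs in Mathematics, Springer, 2016.

\bibitem{KM} J.~Katz and D.~B.~McReynolds, \emph{Isospectral congruence manifolds, spectral rigidity, and a converse to Vign\'eras}, preprint (2026), arXiv:2610.39874.

\bibitem{LL} J.-P.~Labesse and R.~P.~Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem{LV} B.~Linowitz and J.~Voight, \emph{Small isospectral and nonisometric orbifolds of dimension $2$ and $3$}, Math. Z. \textbf{281} (2015), 523--569.

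\bibitem{MR} C.~Maclachlan and A.~W.~Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Grad. Texts in Math., vol.~219, Springer, 2003.

\bibitem{McKean} H.~P.~McKean, \emph{Selberg's trace formula as applied to a compact Riemann surface}, Comm. Pure Appl. Math. \textbf{25} (1972), 225--246.

\bibitem{Rajan} C.~S.~Rajan, \emph{On isospectral arithmetical spaces}, Amer. J. Math. \textbf{129} (2007), 791--806.

\bibitem{Reid} A.~W.~Reid, \emph{Traces, lengths, axes and commensurability}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 1103--1118.

\bibitem{Sunada} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. (2) \textbf{121} (1985), 169--186.

\bibitem{Takeuchi} K.~Takeuchi, \emph{Commensurability classes of arithmetic triangle groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 201--212.

\bibitem{Vigneras} M.-F.~Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques}, Ann. of Math. (2) \textbf{112} (1980), 21--32.

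\bibitem{VignerasBook} M.-F.~Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math., vol.~800, Springer, 1980.

\bibitem{Wolpert} S.~Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. (2) \textbf{109} (1979), 323--351.

\end{thebibliography}

\end{document}
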